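\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\rig}{rig}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\begin{document}

\title[Rigidity of braid-invariant local systems]
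{Rigidity of braid-invariant local systems with a pseudo-reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algebraic solutions of the Schlesinger equations give finite orbits of the pure
braid group on tuples of monodromy matrices, and rational solutions give fixed
points. The rigid tuples of Katz are fixed points, but in general there are
others. We prove that an irreducible fixed point is rigid as soon as one of its
matrices is a pseudo-reflection. This holds in every rank, for any number of
punctures and in every characteristic. We also determine all irreducible fixed
points of rank three, and we classify the irreducible representations of pure
braid groups in which one standard generator is a pseudo-reflection.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The monodromy of a Fuchsian system of rank $n$ with $r+1$ singular points is a
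tuple
\begin{equation*}
\bA=(A_0,\dots,A_r),\qquad A_j\in\GL_n(\C),\qquad A_0A_1\cdots A_r=1,
\end{equation*}
taken up to simultaneous conjugation. When the singular points travel along
loops, the tuple is transformed by a pure braid. Pure braids preserve the
conjugacy class of each $A_j$. Hence a tuple is a fixed point if it is
\emph{rigid}, that is, determined by these classes. For example, the Euler
transforms
\begin{equation*}
u(x)=\int (x-y)^{\mu-1}(y-t)^{\theta_0}y^{\theta_1}(y-1)^{\theta_2}\,dy
\end{equation*}
with generic exponents satisfy the Jordan--Pochhammer equation of order three.
Its monodromy is rigid, and its local monodromy $T$ at $x=t$ is a
\emph{pseudo-reflection}:
\begin{equation*}
\rk(T-1)=1.
\end{equation*}
Katz \cite{Katz} showed that all irreducible rigid tuples are obtained from
tuples of rank one by scalar twists and middle convolutions, the latter being
the algebraic form of the Euler transformation.

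The classification of the finite orbits of the pure braid group is a
long-standing problem; see \cite[\S2]{Litt} for its history. In rank two, the
rational solutions of the sixth Painlev\'e equation were found by Mazzocco
\cite{Maz} and the algebraic ones by Lisovyy and Tykhyy \cite{LT}. The case of
more punctures was completed in \cite{LLL} and \cite{BM}. In higher rank there
are results for tuples of Euclidean reflections \cite{Michel} and for surfaces
whose genus is large compared with the rank \cite{LL}. On the sphere, however,
even the fixed points are not known, and they need not be rigid
(cf.\ \cite{Marin}). The work closest to ours is that of Bronstein, Le Fils and
Maret \cite{BLM}. They study fixed points with values in $\mathrm{PU}(2,1)$, and
in that setting they obtain a theorem identifying fixed points with rigid
representations.

In this paper we solve the fixed point problem for all irreducible tuples that
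contain a pseudo-reflection. For such tuples we show that
\begin{equation*}
\bA\ \text{is fixed by the pure braid group}
\quad\Longleftrightarrow\quad
\bA\ \text{is rigid}
\end{equation*}
(Theorem \ref{thm:sphere}). The rank, the number of punctures and the other
matrices are arbitrary. The pseudo-reflection may be unipotent or of infinite
order, and $\C$ may be replaced by any algebraically closed field. It is even
enough to move the one puncture that carries the pseudo-reflection. In this form
the result makes sense on every surface, and in positive genus it says that
there are no fixed points (Theorem \ref{thm:main}).

A second argument treats tuples with three regular matrices. Together the two
give the complete list of irreducible fixed points of rank three, with no
Hermitian form assumed: apart from triples, there is only the
Jordan--Pochhammer type (Theorem \ref{thm:three}). We also show that an
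irreducible tuple with a pseudo-reflection, a finite orbit and neat monodromy
is rigid (Theorem \ref{thm:neat}).

Fixed points are closely tied to representations of braid groups and to
hypergeometric functions of several variables. Formanek \cite{For} characterized
the Burau representation by the condition that the generators act as
pseudo-reflections. Terada \cite{Ter} and Deligne and Mostow \cite{DM}
characterized the monodromy of Lauricella's $F_D$ by conditions of this kind
along all the diagonals. Haraoka \cite{Har} proved that every rigid Fuchsian
system extends to an equation of Knizhnik--Zamolodchikov (KZ) type, whereas an
equation of KZ type may fail to be rigid in each of its variables \cite{O2}. We
impose a condition along a single diagonal and obtain a converse of Haraoka's
theorem (Theorems \ref{thm:braid} and \ref{thm:KZ}).

The proof compares a local system with a copy of itself in which the
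distinguished puncture $a$ has been moved to another point $b$. The locally
split extensions between the two form a vector space whose dimension is the
number of accessory parameters. A trace identity shows that, in such an
extension, the monodromies at $a$ and $b$ do not interact along any embedded
arc. This forces the extension to split.

Section 2 contains this argument. In Section 3 we apply it to tuples of matrices
and show by examples that the hypotheses are needed. Section 4 deals with
Schlesinger equations, pure braid groups and equations of KZ type. The appendix
lists three classical theorems that are special cases of the main result.

\begin{re}
We do not classify all finite orbits. Orbits of length greater than one whose
monodromy is not neat remain open in higher rank. So do the fixed points of rank
at least four that contain no scalar multiple of a pseudo-reflection and at most
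two regular matrices.
\end{re}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rigidity}

Throughout, $k$ is an algebraically closed field of any characteristic, and
local systems are local systems of finite-dimensional $k$-vector spaces. We
multiply loops in the order that makes monodromy a homomorphism. The centralizer
of a matrix $T$ in $M_n(k)$ is denoted by $Z(T)$. If $T$ is a pseudo-reflection,
semisimple or not, then
\begin{equation}\label{eq:class}
n^2-\dim Z(T)=2n-2 .
\end{equation}

Let $\overline X$ be a closed connected oriented surface of genus $g$. Let
$S\subset\overline X$ be a finite set, possibly empty, put
$X=\overline X\setminus S$, and fix $a\in X$. Let $\cG$ be the group of
diffeomorphisms of $X$ that are joined to the identity by a compactly supported
isotopy.

\begin{dfn}
Let $\cL$ be a local system of rank $n$ on $X\setminus\{a\}$, with local
monodromies $T_p$ for $p\in S\cup\{a\}$. Its \emph{index of rigidity} is
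\begin{equation*}
\rig\cL=(2-2g)n^2-\sum_{p\in S\cup\{a\}}\bigl(n^2-\dim Z(T_p)\bigr).
\end{equation*}
A \emph{push} of $a$ is an element $h\in\cG$ with $h(a)=a$. We call $\cL$
\emph{push-invariant} if $h^*\cL\cong\cL$ for every push $h$.
\end{dfn}

Let $\Sigma\subset\overline X$ be finite and non-empty, and let $\cF,\cF'$ be
local systems of rank $n$ on $U=\overline X\setminus\Sigma$. Extensions
$0\to\cF\to\cM\to\cF'\to0$ are classified by $H^1(U,\cH)$, where
$\cH=\mathcal{H}om(\cF',\cF)$. We denote by $E(\cF',\cF)$ the subspace of those
that split on a small punctured disc around each point of $\Sigma$.

\begin{prop}[cf.\ {\cite[Chapter 1]{Katz}}]\label{prop:euler}
Let $z_p$ be the dimension of the space of invariants of the local monodromy of
$\cH$ at $p$. Then
\begin{equation*}
\dim\Hom(\cF',\cF)-\dim E(\cF',\cF)+\dim\Hom(\cF,\cF')
=(2-2g)n^2-\sum_{p\in\Sigma}(n^2-z_p).
\end{equation*}
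\end{prop}

\begin{proof}
Let $S^1_p$ be a small circle around $p$. There is an exact sequence
\begin{equation*}
0\to E(\cF',\cF)\to H^1(U,\cH)\to\bigoplus_{p\in\Sigma}H^1(S^1_p,\cH)
\to H^2_c(U,\cH)\to0 .
\end{equation*}
Here $\dim H^1(S^1_p,\cH)=z_p$, and $H^2_c(U,\cH)$ is dual to $\Hom(\cF,\cF')$.
The formula follows from
$\dim H^0(U,\cH)-\dim H^1(U,\cH)=(2-2g-|\Sigma|)n^2$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\cL$ be an irreducible push-invariant local system on $X\setminus\{a\}$
whose local monodromy at $a$ is a pseudo-reflection. Then $\rig\cL=2$ and $g=0$.
\end{thm}

\begin{proof}
Since $\rig\cL\le(2-2g)n^2$, the second assertion follows from the first.

\medskip
\noindent\emph{Step 1. A second copy of $\cL$.}
Choose $b\in X\setminus\{a\}$ and $f\in\cG$ with $f(b)=a$. Put $\cL_a=\cL$ and
$\cL_b=f^*\cL$, and regard both as local systems on $U=X\setminus\{a,b\}$. They
are irreducible and have the same local monodromy at each point of $S$. The
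local monodromy of $\cL_a$ is a pseudo-reflection at $a$ and is trivial at $b$.
For $\cL_b$ it is the other way round. In particular there is no non-zero
morphism between $\cL_a$ and $\cL_b$ in either direction.

In Proposition \ref{prop:euler} we have $z_a=z_b=n^2-n$. Comparing with
\eqref{eq:class}, we obtain
\begin{equation}\label{eq:dimE}
\dim E(\cL_b,\cL_a)=2-\rig\cL .
\end{equation}
So let
\begin{equation}\label{eq:ext}
0\to\cL_a\to\cM\to\cL_b\to0
\end{equation}
be an extension on $U$ that splits near each point of $S\cup\{a,b\}$. We have to
show that it splits. We write $\rho$ for the monodromy representation of $\cM$
at whichever base point is in use.

By the local splitting, the local monodromies of $\cM$ at $a$ and $b$ are
pseudo-reflections. On a punctured disc around $b$, let $\ell\subset\cM$ be the
image of the local monodromy minus $1$. It is a subsystem of rank one. On a
punctured disc around $a$, let $\cK\subset\cM$ be the subsystem of invariants.
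Consider paths from $b$ to $a$ whose interior lies in $U$. Call such a path
\emph{good} if parallel transport along it carries $\ell$ into $\cK$. This
property is invariant under homotopy through such paths.

\medskip
\noindent\emph{Step 2. Every embedded arc is good.}
Let $c$ be a smooth embedded arc from $b$ to $a$ in $X$. Choose a closed disc
$D\subset X$ containing $c$ in its interior $D^\circ$, and choose $f_D\in\cG$
supported in $D^\circ$ with $f_D(b)=a$. Then $h=f\circ f_D^{-1}$ is a push of
$a$, and therefore
\begin{equation*}
\cL_b=f_D^*h^*\cL\cong f_D^*\cL .
\end{equation*}
Hence $\cL_a$ and $\cL_b$ are isomorphic on $X\setminus D^\circ$. This is the
only place where push-invariance is used. We fix such an isomorphism and a base
point $z\in\partial D$. Both fibres at $z$ are then identified with one space
$V$, and both monodromy representations of $\pi_1(X\setminus D^\circ,z)$ with
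one representation $\rho_0$.

Join $z$ to an interior point of $c$ by an arc in $D$ that does not otherwise
meet $c$. Let $\alpha$ be the loop that follows this arc, continues along $c$
towards $a$, circles $a$ positively and returns. Define $\beta$ in the same way
with $b$ in place of $a$. We let the arc reach $c$ from the side for which
$\alpha\beta$ is the boundary loop of $D$. Put $T=\rho_0(\alpha\beta)$ and
$N=T-1$. On $\cL_a$ the loops $\alpha,\beta$ act by $T,1$, and on $\cL_b$ they
act by $1,T$. In particular $\rk N=1$.

Since \eqref{eq:ext} splits near $a$, we can write $\cM_z=V\oplus V$ with both
summands stable under $\alpha$. Since it splits near $b$, the matrix
$\rho(\beta)$ is the conjugate of $\diag(1,T)$ by
$\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$ for some
$Y\in\End V$. Thus
\begin{equation}\label{eq:blocks}
\rho(\alpha)=\begin{pmatrix}T&0\\0&1\end{pmatrix},\qquad
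\rho(\beta)=\begin{pmatrix}1&YN\\0&T\end{pmatrix},\qquad
\rho(\alpha\beta)=\begin{pmatrix}T&TYN\\0&T\end{pmatrix}.
\end{equation}

For $\gamma\in\pi_1(X\setminus D^\circ,z)$ write
\begin{equation*}
\rho(\gamma)=\begin{pmatrix}\rho_0(\gamma)&u(\gamma)\\0&\rho_0(\gamma)\end{pmatrix},
\qquad
\varphi(\gamma)=\tr\bigl(\rho_0(\gamma)^{-1}u(\gamma)\bigr).
\end{equation*}
From $u(\gamma\gamma')=\rho_0(\gamma)u(\gamma')+u(\gamma)\rho_0(\gamma')$ we get
$\varphi(\gamma\gamma')=\varphi(\gamma)+\varphi(\gamma')$. If $\gamma$ is a loop
around a point of $S$, the local splitting gives
$u(\gamma)=[Y',\rho_0(\gamma)]$ for some $Y'$, so $\varphi(\gamma)=0$. In
$H_1(X\setminus D^\circ,\Z)$ the class of $\partial D$ is minus the sum of the
loops around the points of $S$. Therefore
\begin{equation*}
0=\varphi(\alpha\beta)=\tr(YN).
\end{equation*}
As $N$ has rank one, $NYN=\tr(YN)\,N=0$. Now \eqref{eq:blocks} gives
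\begin{equation*}
(\rho(\alpha)-1)(\rho(\beta)-1)=\begin{pmatrix}0&NYN\\0&0\end{pmatrix}=0,
\end{equation*}
which says that $c$ is good.

\medskip
\noindent\emph{Step 3. Every path is good.}
After a homotopy, a path $c$ from $b$ to $a$ is an immersion whose only multiple
points are $m$ transverse double points. We argue by induction on $m$, using the
standard move that slides a crossing off the end of an arc. The case $m=0$ is
Step 2.

Let $t_1$ be the first parameter at which $c$ passes through a double point $z$,
and let $t_2>t_1$ be the other parameter with $c(t_2)=z$. Cut $c$ at $t_1$ and
$t_2$ into three pieces $c_1,c_2,c_3$. The piece $c_1$ is an embedded arc from
$b$ to $z$, and it meets the other two only at $z$. Let $\beta$ be a loop at $z$
that runs back along $c_1$, circles $b$ once and returns. Consider the paths
\begin{equation*}
c'=(c_1,c_3),\qquad c''=(c_1,c_2,\beta,c_3),
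\end{equation*}
whose pieces are traversed in the order written. Once its corner is rounded,
$c'$ has fewer than $m$ double points. Next, take the strand of $c$ through
$c(t_2)$ and slide it along $c_1$ over the end point $b$. The resulting path has
$m-1$ double points, and it is homotopic to $c''$ for one of the two
orientations of $\beta$. We choose this orientation. By induction, $c'$ and
$c''$ are good.

Let $v\in\cM_z$ span the transport of $\ell$ along $c_1$. Then $v$ spans the
image of $\rho(\beta)-1$. Let $v'$ be the transport of $v$ along $c_2$. Since
$c'$ and $c''$ are good, transport along $c_3$ carries both $v$ and
$\rho(\beta)v'$ into $\cK$. But $v'\in\rho(\beta)v'+kv$, so it carries $v'$ into
$\cK$ as well. Thus $c$ is good.

\medskip
\noindent\emph{Step 4. The splitting.}
Fix a base point $z\in U$ and loops $\alpha,\beta$ around $a,b$. By Step 3,
\begin{equation*}
(\rho(\alpha)-1)\,\rho(\gamma)\,(\rho(\beta)-1)=0
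\qquad\text{for all }\gamma\in\pi_1(U,z).
\end{equation*}
So $\alpha$ acts trivially on the subrepresentation $W\subset\cM_z$ generated by
the image of $\rho(\beta)-1$. Since $\cL_a$ is irreducible and $\alpha$ acts
non-trivially on it, we have $W\cap(\cL_a)_z=0$. Since $\beta$ acts
non-trivially on $\cL_b$, the image of $W$ in $(\cL_b)_z$ is non-zero, and by
irreducibility it is the whole space. Hence $W$ splits \eqref{eq:ext}, and
\eqref{eq:dimE} gives $\rig\cL=2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of fixed points on the sphere}

We now take $\overline X=\PP^1$ and $S=\{s_1,\dots,s_r\}$ with $r\ge1$. By a
\emph{tuple} we mean $\bA=(A_0,\dots,A_r)\in\GL_n(k)^{r+1}$ with
$A_0\cdots A_r=1$. Tuples up to simultaneous conjugation correspond to local
systems on $X\setminus\{a\}$, with $A_0$ the monodromy at $a$. The index of
rigidity is
\begin{equation*}
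\rig\bA=2n^2-\sum_{j=0}^r\bigl(n^2-\dim Z(A_j)\bigr).
\end{equation*}
The braid group on $r+1$ strands acts on tuples through the maps
\begin{equation*}
\sigma_i:(\dots,A_{i-1},A_i,\dots)\longmapsto(\dots,A_i,A_i^{-1}A_{i-1}A_i,\dots)
\qquad(1\le i\le r).
\end{equation*}
They commute with simultaneous conjugation. Their products are read as
compositions of maps.

\begin{dfn}
A braid \emph{fixes} $\bA$ if it sends $\bA$ to a simultaneous conjugate of
$\bA$. The tuple $\bA$ is a \emph{fixed point} if every pure braid fixes it. It
is \emph{rigid} if every tuple $\bA'$ with $A'_j$ conjugate to $A_j$ for all $j$
is a simultaneous conjugate of $\bA$. For $1\le j\le r$ we put
\begin{equation*}
\tau_j=(\sigma_2\cdots\sigma_j)^{-1}\sigma_1^2(\sigma_2\cdots\sigma_j)
=(\sigma_1\cdots\sigma_{j-1})\sigma_j^2(\sigma_1\cdots\sigma_{j-1})^{-1}.
\end{equation*}
\end{dfn}

The $\tau_j$ are the standard generators of the group of pure braids in which
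only the point $a$ moves \cite{Bir}. So a local system is push-invariant if and
only if $\tau_1,\dots,\tau_r$ fix its tuple. We record three formulas. First,
\begin{equation}\label{eq:move}
\sigma_2\cdots\sigma_j(\bA)
=(A_0,A_j,A_j^{-1}A_1A_j,\dots,A_j^{-1}A_{j-1}A_j,A_{j+1},\dots,A_r).
\end{equation}
Second, with $C=A_0A_1$,
\begin{equation}\label{eq:twist}
\sigma_1^2(\bA)=(C^{-1}A_0C,\,C^{-1}A_1C,\,A_2,\dots,A_r).
\end{equation}
Third, $\tau_r\cdots\tau_1=\sigma_1\cdots\sigma_r\,\sigma_r\cdots\sigma_1$ and
$\sigma_r\cdots\sigma_1(\bA)=(A_1,\dots,A_r,A_0)$, whence
\begin{equation}\label{eq:product}
\tau_r\cdots\tau_1(\bA)=A_0^{-1}\bA A_0 .
\end{equation}

\subsection{Pseudo-reflection case}

\begin{thm}\label{thm:sphere}
Let $\bA$ be an irreducible tuple such that $A_0$ is a scalar multiple of a
pseudo-reflection. The following conditions are equivalent.
\begin{enumerate}
\item $\tau_1,\dots,\tau_{r-1}$ fix $\bA$.
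\item $\rig\bA=2$.
\item $\bA$ is rigid.
\item $\bA$ is a fixed point.
\end{enumerate}
\end{thm}

\begin{proof}
None of the conditions changes when $(A_0,A_1)$ is replaced by
$(\lambda A_0,\lambda^{-1}A_1)$. So we may assume that $A_0$ is a
pseudo-reflection.

Assume (1). By \eqref{eq:product}, $\tau_r$ also fixes $\bA$, and
Theorem \ref{thm:main} gives (2).

The passage from (2) to (3) is the argument of Katz. Let $\cL$ be the local
system of $\bA$, and let $\cL'$ have the same local monodromies.
Proposition \ref{prop:euler} gives
$\dim\Hom(\cL',\cL)+\dim\Hom(\cL,\cL')\ge2$. A non-zero morphism in either
direction is an isomorphism, because $\cL$ is irreducible and the ranks agree.

Condition (3) implies (4), since pure braids preserve the conjugacy class of
each entry. Finally, (4) contains (1).
\end{proof}

Conditions (2)--(4) are invariant under the full braid group. They are therefore
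equivalent wherever the pseudo-reflection stands in the tuple. For $k=\C$, the
theorem of Katz recalled in the introduction now gives the classification: the
irreducible fixed points containing a pseudo-reflection are obtained from rank
one by scalar twists and middle convolutions.

In inverse Galois theory, rigid tuples in our sense are called linearly rigid.
They are used to produce tuples that are rigid inside a finite linear group
\cite{Bel}, \cite{SV}, \cite{DR}. We obtain a statement in the opposite
direction.

\begin{cor}
Let $G\subset\GL_n(k)$ be the group generated by an irreducible tuple $\bA$ that
contains a pseudo-reflection. Suppose that $G$ acts transitively by conjugation
on the tuples $\bA'$ that generate $G$ and have $A'_j$ conjugate to $A_j$ in $G$
for all $j$. Then $\bA$ is rigid.
\end{cor}

\begin{proof}
Pure braids preserve this set of tuples, so $\bA$ is a fixed point.
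\end{proof}

\subsection{Regular case}

A matrix $A$ is \emph{regular} if $Z(A)=k[A]$. Equivalently, all its eigenspaces
have dimension one.

\begin{thm}\label{thm:regular}
Let $\bA$ be an irreducible tuple fixed by $\tau_1,\dots,\tau_r$. If three of
the matrices $A_1,\dots,A_r$ are regular, then $A_0$ is scalar.
\end{thm}

\begin{proof}
Write $\tau_j(\bA)=G_j^{-1}\bA G_j$. If a word in the entries takes the same
value on $\bA$ and on $\tau_j(\bA)$, this value commutes with $G_j$. By
\eqref{eq:move} and \eqref{eq:twist}, it follows that $G_j$ commutes with $A_l$
for $l>j$, and with $A_j^{-1}A_lA_j$ for $0<l<j$.

Let $1\le i<j\le r$. Choose $l\notin\{0,i,j\}$ with $A_l$ regular, and put
\begin{equation*}
B=\begin{cases}
A_l&(j<l),\\
A_j^{-1}A_lA_j&(i<l<j),\\
A_j^{-1}A_i^{-1}A_lA_iA_j&(l<i).
\end{cases}
\end{equation*}
Both $G_i$ and $G_j$ commute with $B$. In the first two cases this is immediate.
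In the third, $B$ is a word in $A_i^{-1}A_lA_i$ and $A_j$, and it is also a word
in $A_j^{-1}A_lA_j$ and $A_j^{-1}A_iA_j$. As $B$ is regular, $G_i$ and $G_j$
commute with each other.

By \eqref{eq:product} and Schur's lemma, $A_0$ is a scalar multiple of
$G_r\cdots G_1$. Hence it commutes with every $G_j$. The first entry of
$\tau_j(\bA)$ is $A_j^{-1}A_0A_j$, so
\begin{equation*}
A_j^{-1}A_0A_j=G_j^{-1}A_0G_j=A_0\qquad(1\le j\le r).
\end{equation*}
By Schur's lemma again, $A_0$ is scalar.
\end{proof}

\subsection{Rank three case}

\begin{thm}\label{thm:three}
An irreducible tuple of rank $n\le3$ is a fixed point if and only if one of the
following holds.
\begin{enumerate}
\item At most three of its entries are non-scalar.
\item $n=3$, exactly four entries are non-scalar, and each of these is a scalar
multiple of a pseudo-reflection.
\end{enumerate}
The tuples in the second case are rigid.
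\end{thm}

\begin{proof}
In case (1), a scalar twist makes the local system extend to a sphere with at
most three punctures. The pure mapping class group of such a sphere is trivial,
so the tuple is a fixed point. In case (2) we have $\rig\bA=18-4\cdot4=2$, and
Theorem \ref{thm:sphere} applies.

Conversely, let $\bA$ be an irreducible fixed point with at least four
non-scalar entries. After applying a braid we may assume that $A_0$ is one of
them. By Theorem \ref{thm:regular} they cannot all be regular. This excludes
$n=2$. For $n=3$, a non-scalar matrix is either regular or a scalar multiple of
a pseudo-reflection. Let $\nu$ and $\nu'$ be the numbers of entries of these two
kinds. We have just seen that $\nu'\ge1$, so Theorem \ref{thm:sphere} gives
$18-6\nu-4\nu'=2$. The only solution with $\nu+\nu'\ge4$ is $\nu=0$, $\nu'=4$.
\end{proof}

\subsection{Neat case}

Let $k=\C$. A matrix is \emph{neat} if its eigenvalues generate a torsion-free
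subgroup of $\C^\times$ \cite[\S17]{Bor}. For instance, every element of a
principal congruence subgroup of $\GL_n(\Z)$ of level at least $3$ is neat.

If $C$ is neat, the Zariski closure of the cyclic group $\langle C\rangle$ is
connected. Indeed, it is the product of a unipotent group and a diagonalizable
group, and the character group of the latter is the group generated by the
eigenvalues of $C$.

\begin{thm}\label{thm:neat}
Let $\bA$ be an irreducible tuple over $\C$ such that $A_0$ is a
pseudo-reflection and $A_0A_1,\dots,A_0A_{r-1}$ are neat. The conjugacy class of
$\bA$ has a finite orbit under the pure braid group if and only if $\bA$ is
rigid.
\end{thm}

\begin{proof}
Suppose that the orbit is finite, and let $1\le j\le r-1$. By
Theorem \ref{thm:sphere} it is enough to show that $\tau_j$ fixes $\bA$. Denote
the tuple \eqref{eq:move} by $(B_0,\dots,B_r)$ and put $C=B_0B_1=A_0A_j$. Some
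power $\sigma_1^{2m}$ with $m\ge1$ fixes this tuple. So there is $G\in\GL_n(\C)$
with
\begin{equation*}
G^{-1}B_iG=C^{-m}B_iC^m\quad(i=0,1),\qquad G^{-1}B_iG=B_i\quad(i\ge2).
\end{equation*}
The matrix $H=C^mG^{-1}$ commutes with $B_0$ and $B_1$. The matrix $G$ commutes
with $C=(B_2\cdots B_r)^{-1}$, and hence with $H$.

The group $\Gamma=\C[H]^\times\cdot\C[G]^\times$ is the image of a homomorphism
of algebraic groups, so it is closed in $\GL_n(\C)$. It contains $C^m$.
Therefore it meets the Zariski closure of $\langle C\rangle$ in a closed
subgroup of finite index. This closure is connected, so $C\in\Gamma$. Write
$C=H'G'$ with $H'\in\C[H]^\times$ and $G'\in\C[G]^\times$. Then
$G'^{-1}B_iG'=C^{-1}B_iC$ for $i=0,1$, and $G'$ commutes with the other $B_i$.
By \eqref{eq:twist}, $\tau_j$ fixes $\bA$. The converse is clear.
\end{proof}

\begin{re}
Neatness cannot be omitted. For $\lambda,\mu\ne0,1$ let
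\begin{equation*}
A_0=\begin{pmatrix}\lambda&0\\0&1\end{pmatrix},\quad
A_1=\begin{pmatrix}\mu&0\\0&1\end{pmatrix},\quad
A_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
A_3=(A_0A_1A_2)^{-1}.
\end{equation*}
This tuple is irreducible and has index $0$, so it is not a fixed point. A pure
braid conjugates each entry by a monomial matrix. After a simultaneous monomial
conjugation, $A_0$ and $A_2$ are restored, and $A_1$ becomes $\diag(\mu,1)$ or
$\diag(1,\mu)$. So the orbit has length two.
\end{re}

\begin{re}
Let $(H_0,H_1,H_2,1)$ and $(1,K_1,K_2,K_3)$ be generic tuples of rank two over
$\C$, with $H_0$ a pseudo-reflection. Both are fixed points, and hence so is
\begin{equation*}
\bA=(H_0\otimes1,\ H_1\otimes K_1,\ H_2\otimes K_2,\ 1\otimes K_3).
\end{equation*}
The conjugates of $A_0$ and of $A_3$ in the monodromy group generate the
algebras $M_2(\C)\otimes1$ and $1\otimes M_2(\C)$, so $\bA$ is irreducible. Its
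index is $32-(8+12+12+8)=-8$. Here $\rk(A_0-1)=2$, two entries are regular, and
$n=4$. Thus the rank one condition in Theorem \ref{thm:sphere}, the number three
in Theorem \ref{thm:regular} and the bound $n\le3$ in Theorem \ref{thm:three}
are all sharp.
\end{re}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}

\subsection{Schlesinger case}

Let $s_1,\dots,s_{r-1}\in\C$ be distinct and let $s_r=\infty$. The monodromy of
\begin{equation}\label{eq:fuchs}
\frac{du}{dx}=\Bigl(\frac{R_0}{x-t}+\sum_{j=1}^{r-1}\frac{R_j}{x-s_j}\Bigr)u
\end{equation}
is locally independent of $t$ when the $n\times n$ matrices $R_j(t)$ satisfy the
Schlesinger equations
\begin{equation}\label{eq:schl}
\frac{dR_j}{dt}=\frac{[R_0,R_j]}{t-s_j}\quad(1\le j\le r-1),\qquad
\frac{dR_0}{dt}=-\sum_{j=1}^{r-1}\frac{[R_0,R_j]}{t-s_j}.
\end{equation}
Every local solution extends meromorphically to the universal cover of
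$X=\C\setminus\{s_1,\dots,s_{r-1}\}$ \cite{Mal}. We put
$R_r=-(R_0+\dots+R_{r-1})$ and
\begin{equation*}
\rig R=2n^2-\sum_{j=0}^r\bigl(n^2-\dim Z(R_j)\bigr).
\end{equation*}
For irreducible systems, $2-\rig R$ is the number of accessory parameters. We
call a solution \emph{rational} if the traces of all products of the $R_j$ are
rational functions of $t$.

\begin{thm}
Consider a rational solution of \eqref{eq:schl} with $\rk R_0=1$ and
$\tr R_0\notin\Z\setminus\{0\}$. Every composition factor of the monodromy of
\eqref{eq:fuchs} that is ramified at $x=t$ is rigid. In particular, if
$\rig R\ne2$ and no $R_j$ has two eigenvalues that differ by a non-zero integer,
then the monodromy is reducible.
\end{thm}

\begin{proof}
The local monodromy at $t$ is conjugate to $\exp(2\pi iR_0)$, which is a
pseudo-reflection. So at most one composition factor is ramified at $t$, and its
local monodromy there is a pseudo-reflection.

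Choose $t_0\in X$ at which no branch of the solution has a pole, and continue
the solution along a loop based at $t_0$. This transforms the monodromy by the
corresponding push. The traces of all products of the $R_j$ return to their
values. Hence the old and the new residues define representations of the free
algebra with the same composition factors. A composition series for the residues
gives a filtration of the system \eqref{eq:fuchs}. So the old and the new
monodromy also have the same composition factors. The ramified factor is
therefore push-invariant, and it is rigid by Theorem \ref{thm:sphere}.

Under the last hypothesis, each local monodromy is conjugate to
$\exp(2\pi iR_j)$, and this matrix has the same centralizer as $R_j$. If the
monodromy were irreducible, we would get $\rig R=2$.
\end{proof}

\subsection{Pure braid group case}

Let $P_{r+1}$ be the fundamental group of the space of distinct points
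$(x,x_0,\dots,x_{r-1})$ in $\C$. Forgetting $x$ gives a surjection
$P_{r+1}\to P_r$ with kernel $F=\pi_1(\C\setminus\{x_0,\dots,x_{r-1}\})$. A
representation of $F$ is a tuple $\bA$. Here $A_0$ is the image of the standard
generator $\gamma_0$, in which $x$ circles $x_0$, and $A_r$ is the monodromy at
infinity. Keeping $x$ next to $x_0$, in a fixed direction, defines a subgroup
$Q\cong P_r$ that commutes with $\gamma_0$, and $P_{r+1}=F\rtimes Q$.

\begin{thm}\label{thm:braid}
There is a bijection between the following two sets.
\begin{enumerate}
\item Isomorphism classes of irreducible representations
$\rho:P_{r+1}\to\GL_n(k)$ such that $\rho(\gamma_0)$ is a pseudo-reflection.
\item Pairs $(\bA,\chi)$, where $\bA$ is an irreducible rigid tuple of rank $n$,
up to conjugation, with $A_0$ a pseudo-reflection, and $\chi:Q\to k^\times$ is a
character.
\end{enumerate}
The tuple $\bA$ is the restriction of $\rho$ to $F$, and $\chi$ is the action of
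$Q$ on the line $\ell=\operatorname{im}(\rho(\gamma_0)-1)$.
\end{thm}

\begin{proof}
Let $\rho$ be as in (1). By Clifford's theorem, $\rho|_F$ is a direct sum of
irreducible representations. The element $\gamma_0$ acts non-trivially on
exactly one summand $W$, and $W$ is spanned by $\rho(F)\ell$. The group $Q$
preserves $\ell$ and normalizes $F$, so it preserves $W$. Hence $W=k^n$, and
$\bA$ is irreducible. The outer action of $P_r$ on $F$ includes all pushes of
$x_0$, and it preserves the isomorphism class of $\rho|_F$. By
Theorem \ref{thm:sphere}, $\bA$ is rigid.

Conversely, let $(\bA,\chi)$ be given, and let $\rho_F$ be the representation of
$F$ defined by $\bA$. For $q\in Q$, the representation
$\gamma\mapsto\rho_F(q\gamma q^{-1})$ has the same local monodromies as
$\rho_F$. By rigidity it equals $G_q\rho_FG_q^{-1}$ for a matrix $G_q$, which is
unique up to a scalar. This matrix commutes with $A_0$, so it preserves $\ell$.
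There is exactly one choice of $G_q$ that acts on $\ell$ by $\chi(q)$. By
uniqueness, $q\mapsto G_q$ is a homomorphism. It defines the only extension of
$\rho_F$ to $F\rtimes Q$ with the character $\chi$.
\end{proof}

\subsection{KZ case}

An equation of KZ type is an integrable system
\begin{equation}\label{eq:KZ}
du=\Omega u,\qquad
\Omega=\sum_{j=0}^{r-1}R_j\,d\log(x-x_j)
+\sum_{0\le i<j\le r-1}R_{ij}\,d\log(x_i-x_j),
\end{equation}
with constant complex matrices $R_j$ and $R_{ij}=R_{ji}$. It is irreducible if
these matrices have no common invariant subspace other than $0$ and $\C^n$. We
define $R_r$ and $\rig R$ as above.

\begin{prop}[\cite{Har}]\label{prop:har}
Every irreducible family $(R_0,\dots,R_{r-1})$ with $\rig R=2$ occurs in an
equation \eqref{eq:KZ} that is obtained from an equation of rank one by
additions of scalars to the residues and middle convolutions in $x$.
\end{prop}

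\begin{thm}\label{thm:KZ}
Let \eqref{eq:KZ} be irreducible with $\rk R_0=1$. Then $(R_0,\dots,R_{r-1})$ is
irreducible and $\rig R=2$. Up to adding scalars to the $R_{ij}$, the equation
is the one given by Proposition \ref{prop:har}.
\end{thm}

\begin{proof}
Since $d\Omega=0$, the system $du=\varepsilon\Omega u$ is integrable for every
$\varepsilon\in\C$. Its monodromy satisfies
$\rho_\varepsilon(\gamma)=1+\varepsilon\int_\gamma\Omega+O(\varepsilon^2)$. The
residues generate the algebra $M_n(\C)$ by Burnside's theorem. So do the
matrices $(\rho_\varepsilon(\gamma)-1)/\varepsilon$ for small $\varepsilon\ne0$,
and $\rho_\varepsilon$ is then irreducible.

For small $\varepsilon\neq0$, the local monodromies in $x$ are conjugate to the
matrices $\exp(2\pi i\varepsilon R_j)$, $0\le j\le r$. These have the same
centralizers as the $R_j$, and the first of them is a pseudo-reflection. By
Theorems \ref{thm:braid} and \ref{thm:sphere}, the restriction
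$\rho_\varepsilon|_F$ is irreducible of index $2$. This gives the first
assertion.

Integrability implies $[R_{ij},R_l]=0$ for $l\ne i,j$ with $l\le r-1$, and
$[R_{ij},R_i]=[R_i,R_j]$. By Schur's lemma these relations determine $R_{ij}$ up
to a scalar.
\end{proof}

\begin{re}
Oshima \cite{O1} constructed equations of KZ type of rank
$m_1m_2+m_2m_3+m_3m_1$ in which two of the residues $R_j$ have ranks $m_2$ and
$m_3$. He found by computation that they are rigid in $x$ exactly when $m_2=1$
or $m_3=1$. The sufficiency of this condition is an instance of
Theorem \ref{thm:KZ}.
\end{re}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Classical cases}

The following known results are special cases of Theorem \ref{thm:main}. None of
them was used in its proof.

\subsection{Three punctures}
For $r=2$, formula \eqref{eq:twist} shows that $\tau_1$ is simultaneous
conjugation by $A_2$. So every irreducible triple that contains a
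pseudo-reflection is rigid. This is the rigidity of the generalized
hypergeometric equation, due to Levelt \cite{Lev}; see also Belyi \cite{Bel}.

\subsection{The punctured torus}
Let $X$ be a closed torus. Composing an isotopy with translations, we see that
every push is isotopic to the identity relative to $a$. So all local systems on
$X\setminus\{a\}$ are push-invariant, and two invertible matrices with
$\rk(ABA^{-1}B^{-1}-1)=1$ have a non-trivial common invariant subspace. This is
the theorem of Laffey \cite{Laf} and Guralnick \cite{Gur} on commutators of rank
one.

\subsection{The sixth Painlev\'e equation}
Four non-scalar matrices of rank two with product $1$ have index $0$. So if they
form a fixed point, they are reducible. This is the reducibility of the
monodromy of non-degenerate rational solutions, proved by Mazzocco \cite{Maz}.

\end{document}
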